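\documentclass[letterpaper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\Poly}{\mathrm{Poly}}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem*{MT}{Main Theorem}

\begin{document}

\title{Speyer's $f$-Vector Bound \emph{via} the Cartier Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a $d$-plane in $n$-space over a field of Puiseux series, with no vanishing Pl\"ucker coordinate. The valuations of these coordinates subdivide the hypersimplex into matroid polytopes. Speyer proved that, over $\CC$, the subdivision has at most $\frac{(n-c-1)!}{(d-c)!(n-d-c)!(c-1)!}$ interior faces of dimension $n-c$, and that these bounds are all attained exactly when every facet is series-parallel. We give a short proof of his theorem. After reducing modulo a prime, we attach to each face a polynomial differential form on $L\oplus L^{\perp}$, and we show that these forms are linearly independent in a vector space whose dimension is the bound. The proof uses no $K$-theory, resolution of singularities, Hodge theory or Kawamata--Viehweg vanishing.
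\end{abstract}

\section{Motivation and Introduction}\label{Intro}

Fix integers $0<d<n$ and a field $k$. Write $K=\bigcup_N k((t^{1/N}))$ for the Puiseux series over $k$, with valuation $v$ and valuation ring $R$. Consider a $d$-dimensional subspace $L\subset K^n$ whose Pl\"ucker coordinates $p_B$ are all nonzero, and put $P_B=v(p_B)$. Here $B$ runs over the $d$-element subsets of $[n]=\{1,\dots,n\}$.\footnote{For $A\subseteq[n]$ we write $e_A$ for the indicator vector of $A$, and $w(A)=\sum_{j\in A}w_j$ for any $n$-tuple $w$.}

The points $e_B$ are the vertices of the hypersimplex $\Delta(d,n)$. For $w\in\QQ^n$, take the convex hull of those $e_B$ for which $P_B-w(B)$ is smallest. The polytopes obtained in this way are the faces of the regular subdivision $\DD_P$ of $\Delta(d,n)$. The minimizing sets $B$ are the bases of a matroid, which is realized over $k$ by multiplying the $j$th coordinate of $L$ by $t^{-w_j}$ and letting $t\to0$. We will not distinguish a face from its matroid. The maximal faces are called facets, and a face is \emph{interior} if it does not lie in the boundary of $\Delta(d,n)$. Interior faces are dual to the bounded faces of the tropicalization of $L$; see \cite{TLS}.

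Let $f_c$ be the number of interior faces of dimension $n-c$, and set
$$N_c=\frac{(n-c-1)!}{(d-c)!\,(n-d-c)!\,(c-1)!},$$
with $N_c=0$ for $c>\min(d,n-d)$. A matroid is \emph{series-parallel} if it is built from the uniform matroid $U_{1,2}$ by series and parallel extensions. For $k=\CC$, the following is the main theorem of Speyer's paper \cite{Spe}.

\begin{MT}
The subdivision $\DD_P$ has $f_c\le N_c$ for every $c$. Equality holds for every $c$ if and only if all facets of $\DD_P$ are series-parallel.
\end{MT}

Before describing our proof, we recall the earlier ones. Speyer constructs a matroid invariant $g_M(t)$ from the $K$-theory of the Grassmannian and deduces the bound from the nonnegativity of its coefficients. That nonnegativity rests on the theory of rational singularities, resolution of singularities and Kawamata--Viehweg vanishing. The top coefficient of $g_M$ was studied by Fink, Shaw and Speyer \cite{FSS}. It was shown to be nonnegative for all matroids by Berget and Fink \cite{BF}, and again by Eur, Fink and Larson \cite{EFL}, who use Frobenius splittings of Cohen--Macaulay degenerations. Wang \cite{Wang} has now proved that all coefficients of $g_M$ are nonnegative for all matroids, so the bound holds without realizability, as conjectured in \cite{TLS}. His proof, also in the realizable case, passes through the $K$-theory of the permutohedral variety and the Hodge--Riemann relations for Bergman fans. He reports that Gupta has announced another proof, which we have not seen, using the same $K$-theoretic product rule.

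We bound $f_c$ directly, without proving anything about the signs of $g_M$. Each interior face $F$ defines a valuation $v_F$ on the polynomial differential forms on $L\oplus L^\perp$. If large degrees are allowed, it is easy to write down one form for each face so that these valuations tell the forms apart. The space of dimension $N_c$, however, is made of forms of one particular small degree. In characteristic $p$ the Cartier operator divides both degrees and lower bounds on valuations by $p$, so it carries the easy forms into that space. The rest is a check that they survive the passage, and a dimension count.

Several ingredients are borrowed. The map $(x,y)\mapsto(x_1y_1,\dots,x_ny_n)$ on $L\oplus L^\perp$, and the preimages of linear spaces under it, come from \cite[Sections 6 and 10]{Spe}. The twist of the Cartier operator that we use on a complete intersection is familiar from Fedder's criterion \cite{Fed}, and producing sections with such operators in place of a vanishing theorem is a known technique; see Schwede \cite{Sch}. Certifying independence by valuations is in the spirit of Jensen and Payne \cite{JP}. For the case of equality we use the $\beta$-invariant as in \cite{TLS}, a rational function of Fink and Speyer \cite{FS}, and a lattice path subdivision as in Ferroni \cite{Fer}. We prove what we need from these sources. What appears to be new is the proof of the inequality.

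We close with the standard facts about matroid polytopes that we will use; see \cite[Section 2]{FeS} and \cite[Section 4.3]{Ox}. Let $F$ be a matroid on $[n]$ with connected components $A_1,\dots,A_c$. Its polytope has dimension $n-c$, and its affine span is a translate of
$$Z_F=\{z: z(A_1)=\dots=z(A_c)=0\}.$$
We use the same symbol for this linear space over any field. Given a basis $B$, let $\Gamma$ be the bipartite graph on $[n]$ which joins $i\in B$ to $j\notin B$ when $B-i+j$ is a basis. Then the $A_s$ are the components of $\Gamma$. A face is interior exactly when it has no loop or coloop, that is, when $\Gamma$ has no isolated vertex. In that case each $A_s$ meets both $B$ and its complement, so $f_c=0$ for $c>\min(d,n-d)$. Finally, every face of the polytope of a matroid $M$ is a direct sum of minors of $M$.

\section{Geometric Preliminaries}\label{Prelim}

We first pass to positive characteristic. Write $L$ as the row span of a matrix. Truncating the entries at high order changes no $P_B$, so we may take them to be finite sums. Their coefficients, together with the inverses of the leading coefficients of the maximal minors, generate a finitely generated subring of $k$. Its quotient by a maximal ideal is a finite field, and reducing the matrix to this field again changes no $P_B$. Thus we may assume that
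$$k=\overline{\mathbb{F}}_p.$$
The field $K$ is then perfect. Hensel's lemma holds in $R$, since $R$ is a union of power series rings.

Let $U=L\oplus L^\perp$, a vector space of dimension $n$. Let $x_1,\dots,x_n$ and $y_1,\dots,y_n$ be the coordinate functions of the two summands, and put
$$z_j=x_jy_j,\qquad\text{so that}\qquad z_1+\dots+z_n=0.$$
By a \emph{form} we mean a differential $n$-form with polynomial coefficients. A form has \emph{weight} $\delta$ if it is multiplied by $\lambda^\delta$ under each of the substitutions $x\mapsto\lambda x$ and $y\mapsto\lambda y$. In linear coordinates $u$ on $U$, these are the forms $f\,du$ with $f$ of bidegree $(\delta-d,\delta-n+d)$, where $du=du_1\wedge\dots\wedge du_n$.

For each interior face $F$, fix a vector $w=w_F\in\QQ^n$ which selects it, and put $x^F_j=t^{-w_j}x_j$ and $y^F_j=t^{w_j}y_j$. Note that $x_j^Fy_j^F=z_j$. Choose a basis $B$ of $F$, and take as coordinates on $U$ the functions $u_i=x^F_i$ for $i\in B$ and $u_j=y^F_j$ for $j\notin B$. By Cramer's rule and orthogonality, for $i\in B$ and $j\notin B$,
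\begin{equation}\label{Coords}
x^F_j=\sum_{i\in B}a_{ij}u_i,\qquad y^F_i=-\sum_{j\notin B}a_{ij}u_j,\qquad\text{where } a_{ij}=\pm t^{w_i-w_j}\frac{p_{B-i+j}}{p_B}.
\end{equation}
Since $B$ minimizes $P_B-w(B)$, each $a_{ij}$ lies in $R$, and its residue $\bar a_{ij}\in k$ is nonzero exactly when $ij$ is an edge of $\Gamma$. Reducing (\ref{Coords}) defines an $n$-dimensional subspace $U_F\subset k^n\oplus k^n$. None of the functions $x^F_j$, $y^F_j$ vanishes identically on $U_F$, because $\Gamma$ has no isolated vertex.

For a polynomial $f(u)$, let $v_F(f)=v_F(f\,du)$ be the least valuation of a coefficient of $f$. This is additive on products. For a nonzero form $\omega$, let $\In_F\omega$ be the reduction of $t^{-v_F(\omega)}\omega$, a nonzero form on $U_F$. Another basis of $F$ changes $u$ by an element of $GL_n(R)$, so these notions do not depend on $B$. We have $v_F(x_j)=w_j$, $v_F(y_j)=-w_j$ and $v_F(z_j)=0$. Moreover, by (\ref{Coords}), $z(A)$ is the sum of the terms $\pm a_{ij}u_iu_j$ for which exactly one of $i$ and $j$ lies in $A$. Therefore $v_F(z(A))\ge0$, and
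\begin{equation}\label{Cut}
v_F(z(A))>0\quad\Longleftrightarrow\quad A\text{ is a union of components of }F.
\end{equation}
In particular, $z$ maps $U_F$ to $Z_F$. The torus $T_F=(k^*)^c$ acts on $U_F$, with $(\lambda_1,\dots,\lambda_c)$ multiplying $x^F_j$ by $\lambda_s$ and $y^F_j$ by $\lambda_s^{-1}$ for $j\in A_s$. This action preserves $z$.

The one fact we need about characteristic $p$ is the existence of the Cartier operator. We write $\dlog f=df/f$.

\begin{theorem}[Cartier {\cite{Car}}; see {\cite[Theorem 7.2]{Katz}}]\label{Cartier}
On the rational $n$-forms on an $n$-dimensional vector space over a perfect field of characteristic $p$, there is an additive operator $C$ which satisfies $C(f^p\omega)=fC(\omega)$, kills exact forms, and fixes $\dlog f_1\wedge\dots\wedge\dlog f_n$ for all nonzero rational functions $f_1,\dots,f_n$.
\end{theorem}

For $q=p^e$, let $\Car_q$ be the $e$th iterate of $C$, so that $\Car_q(f^q\omega)=f\Car_q(\omega)$. In any linear coordinates $u$, put $\nu=du/(u_1\cdots u_n)$. The form $u^\alpha\nu$ is exact unless $p$ divides every $\alpha_i$. Hence, for a scalar $a$,
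\begin{equation}\label{Monomial}
\Car_q(a\,u^\alpha\nu)=\begin{cases}a^{1/q}\,u^{\alpha/q}\,\nu&\text{if }\alpha\in q\ZZ^n,\\0&\text{otherwise.}\end{cases}
\end{equation}
Polynomial forms are spanned by the $u^\alpha\nu$ with all $\alpha_i>0$. So $\Car_q$ takes polynomial forms to polynomial forms, and takes weight $q\delta$ to weight $\delta$. For every interior face $F$, formula (\ref{Monomial}) also shows that $\Car_q$ preserves the condition $v_F\ge0$ and commutes with reduction to $U_F$. Finally, $\Car_q(\omega/f)=\Car_q(f^{q-1}\omega)/f$, so $\Car_q$ preserves regularity at any given point.

\section{Construction of the space $V$ and summary of results}\label{Summary}

Fix $c$ with $1\le c\le\min(d,n-d)$. Let $\FF$ be the set of interior faces of dimension $n-c$, and put $m=n-c-1$. Choose generic\footnote{That is, with coefficients in a dense Zariski open set. This set will depend on the forms $\Omega_F$ of proposition \ref{Separation}, which are chosen first.} $k$-linear combinations $\ell_1,\dots,\ell_m,h$ of $z_1,\dots,z_n$, and let $Q=\ell_1\cdots\ell_m$. Writing $W_\delta$ for the $K$-vector space of forms of weight $\delta$ on $U$, we define
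$$V=W_{m+1}/(\ell_1W_m+\dots+\ell_mW_m).$$
The inequality comes from the next three propositions, and the case of equality is the fourth.

\begin{prop}\label{Dimension}
The space $V$ has dimension $N_c$.
\end{prop}

\begin{prop}\label{Separation}
There are nonzero forms $\Omega_F$ on $U$, for $F\in\FF$, each of some weight $\delta_F$, such that $\In_F\Omega_F$ is $T_F$-invariant and
$$v_G(\Omega_F)>v_G(\Omega_G)\qquad\text{for all distinct }F,G\in\FF.$$
\end{prop}

\begin{prop}\label{Survival}
Let $F\in\FF$, let $\omega$ be a nonzero $T_F$-invariant form of weight $\delta$ on $U_F$, and let $q\ge\delta$ be a power of $p$. For generic $\ell_1,\dots,\ell_m,h$, there is a point $\xi\in U_F$ at which the $\ell_i$ vanish, the $d\ell_i$ are linearly independent, and the form $\Car_q(Q^{q-1}h^{q+m-\delta}\omega)$ is nonzero.
\end{prop}

\begin{prop}\label{Equality}
If $f_1=N_1$, then all facets of $\DD_P$ are series-parallel. If all facets are series-parallel, then $f_c=N_c$ for every $c$.
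\end{prop}

\begin{proof}[Proof of the Main Theorem]
By propositions \ref{Dimension} and \ref{Equality}, it suffices to find $|\FF|$ linearly independent elements of $V$. Take a power $q$ of $p$ which exceeds every $\delta_F$, and put
$$\theta_F=\Car_q\bigl(Q^{q-1}h^{q+m-\delta_F}\,\Omega_F\bigr).$$
The form in parentheses has weight $m(q-1)+q+m=q(m+1)$, so $\theta_F\in W_{m+1}$.

Fix $G\in\FF$, with its coordinates $u$, and put $r=v_G(\Omega_G)$. Since $v_G(Q)$ and $v_G(h)$ are nonnegative, proposition \ref{Separation} shows that
$$t^{-r/q}\theta_F=\Car_q\bigl(Q^{q-1}h^{q+m-\delta_F}\,t^{-r}\Omega_F\bigr)$$
has coefficients in $R$ for all $F$, and reduces to zero on $U_G$ if $F\ne G$. If $F=G$, its reduction is nonzero at the point $\xi$ given by proposition \ref{Survival} for $\omega=\In_G\Omega_G$. By Hensel's lemma, $\xi$ lifts to a point $\tilde\xi\in U$, with $u$-coordinates in $R$, at which all the $\ell_i$ vanish. So
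$$\varepsilon_G(f\,du)=t^{-r/q}f(\tilde\xi)$$
is a well defined linear functional on $V$. The square matrix $(\varepsilon_G(\theta_F))$ has entries in $R$, and its reduction is diagonal with nonzero diagonal entries. It is therefore invertible, and the $\theta_F$ are linearly independent in $V$.
\end{proof}

The next four sections prove the four propositions, in order. They are independent of one another.

\section{Proof of proposition \ref{Dimension}}

A nonzero vector of $L$ has at most $d-1$ zero coordinates, and a nonzero vector of $L^\perp$ has at most $n-d-1$. So the $z_j$ have no common zero on $Y=\PP(L)\times\PP(L^\perp)$, a variety of dimension $n-2$. Let $X\subseteq Y$ be the subscheme cut out by $\ell_1,\dots,\ell_m$. As $\sum z_j=0$, the $\ell_i$ and $n-1-m=c$ further combinations span all the $z_j$. Thus $X$ misses the common zeros of $c$ sections of the very ample bundle $\OO(1,1)$, and $\dim X\le c-1=\dim Y-m$. The Koszul complex of $\ell_1,\dots,\ell_m$ therefore resolves $\OO_X$.

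For $\delta\ge1$, the bundle $\mathcal{W}_\delta=\OO(\delta-d,\delta-n+d)$ on $Y\cong\PP^{d-1}\times\PP^{n-d-1}$ has no higher cohomology. Its space of sections is $W_\delta$, of dimension $\binom{\delta-1}{d-1}\binom{\delta-1}{n-d-1}$. After tensoring with $\mathcal{W}_{m+1}$, the $i$th term of the Koszul complex is a sum of $\binom mi$ copies of $\mathcal{W}_{m+1-i}$, for $0\le i\le m$. Taking global sections thus gives a resolution of $V$, and
$$\dim V=\sum_{i=0}^m(-1)^i\binom mi\binom{m-i}{d-1}\binom{m-i}{n-d-1}.$$
By inclusion-exclusion, this is the number of pairs of sets $I$, $J$ with $|I|=d-1$, $|J|=n-d-1$ and $I\cup J=[m]$. Such a pair amounts to an ordered partition of $[m]$ into the parts $I\setminus J$, $J\setminus I$ and $I\cap J$, of sizes $d-c$, $n-d-c$ and $c-1$. There are $N_c$ of these. \qed

\section{Proof of proposition \ref{Separation}}

The form $\Omega_F$ will be a product of three factors and a power of $t$. First, let $\psi_F$ be the product of the $z(A)$ over all $A\subseteq[n]$ which are not unions of components of $F$. All faces in $\FF$ have $c$ components. So, by (\ref{Cut}), $v_G(\psi_F)$ is zero if $G\in\FF$ has the same components as $F$, and is positive otherwise.

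Second, choose a basis $B$ of $F$ and put
$$\omega_F=\prod_{j\notin B}x_j\prod_{i\in B}y_i\ \bigwedge_{i\in B}dx_i\wedge\bigwedge_{j\notin B}dy_j.$$
This expression is unchanged when $(x,y)$ is replaced by $(x^G,y^G)$. Hence $v_G(\omega_F)=0$ if $B$ is a basis of $G$. Otherwise the $x_i^G$ with $i\in B$ are linearly dependent on $U_G$, and $v_G(\omega_F)>0$.

Third, let $\gamma_F$ be the orthogonal projection of $Dw_F$ to $Z_F\subset\QQ^n$, where the positive integer $D$ is chosen to make all the $\gamma_F$ integral. Writing $\gamma=\gamma_F$, put
$$\mu_F=\prod_{\gamma_j<0}x_j^{-\gamma_j}\prod_{\gamma_j>0}y_j^{\gamma_j},\qquad\text{so that}\qquad v_G(\mu_F)=-\langle\gamma_F,w_G\rangle.$$
Because $\gamma\in Z_F$, this monomial has the same degree in $x$ as in $y$ on each component of $F$.

Now take a large integer $N$ and define
$$\Omega_F=t^{|\gamma_F|^2/D}\,\mu_F^2\,\psi_F^N\,\omega_F.$$
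Each factor scales equally under $x\mapsto\lambda x$ and $y\mapsto\lambda y$, and each has a $T_F$-invariant reduction after normalizing by a power of $t$. So $\Omega_F$ has a weight, and $\In_F\Omega_F$ is invariant. Also $v_F(\Omega_F)=-|\gamma_F|^2/D$, which does not depend on $N$. If $F$ and $G$ have different components, then $v_G(\Omega_F)$ tends to infinity with $N$, and the required inequality holds for $N$ large.

If $F$ and $G$ have the same components, then $Z_F=Z_G$, so $\langle\gamma_F,w_G\rangle=\langle\gamma_F,\gamma_G\rangle/D$ and
$$v_G(\Omega_F)-v_G(\Omega_G)=|\gamma_F-\gamma_G|^2/D+v_G(\omega_F).$$
This is positive unless $\gamma_F=\gamma_G$ and $B$ is a basis of $G$. In that case both faces lie in $e_B+Z_F$, on which the linear function $w_F-w_G$ is constant. The functions $I\mapsto P_I-w_F(I)$ and $I\mapsto P_I-w_G(I)$ then differ by a constant on the bases of $F$ and $G$, and both attain their minimum at $B$. So every basis of either face is a basis of the other, and $F=G$. \qed

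\section{Proof of proposition \ref{Survival}}

Throughout this section we work on $U_F$, over $k$, and drop the superscript $F$ from the coordinates. Over $\CC$ the following lemma reflects the positivity of the $\beta$-invariant; compare \cite[Sections 5 and 8]{Spe}.

\begin{lemma}\label{Submersion}
The differential of $z:U_F\to Z_F$ is surjective at a general point.
\end{lemma}

\begin{proof}
The map is a product over the components of $F$, so we may assume that $\Gamma$ is connected. By (\ref{Coords}), we have $z_j=\sum_i\bar a_{ij}u_iu_j$ for $j\notin B$ and $z_i=-\sum_j\bar a_{ij}u_iu_j$ for $i\in B$. After negating the columns indexed by $B$, the matrix $(u_s\,\partial z_r/\partial u_s)$ is therefore the Laplacian of $\Gamma$ with edge weights $\bar a_{ij}u_iu_j$. By the matrix-tree theorem, its principal minors of size $n-1$ equal
$$\kappa_\Gamma=\sum_{T}\ \prod_{ij\in T}\bar a_{ij}u_iu_j,$$
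where $T$ runs over the spanning trees of $\Gamma$. We show that $\kappa_\Gamma\ne0$ by induction on the number of vertices, starting from $\kappa=1$ for a single vertex. Choose a vertex $r$ whose removal leaves $\Gamma$ connected. The terms of degree one in $u_r$ come from the trees in which $r$ is a leaf. Their sum is $\kappa_{\Gamma-r}$ times the sum of the weights of the edges at $r$, and both factors are nonzero.
\end{proof}

Consider the dense open subset of $U_F$ on which $dz$ is surjective and on which $\omega$ and all the $x_j$ and $y_j$ are nonzero. By the lemma, its image contains a dense open subset of $Z_F$. Since $\dim Z_F=m+1$, generic $\ell_1,\dots,\ell_m,h$ form a coordinate system on $Z_F$, and the point $\ell_1=\dots=\ell_m=0$, $h=1$ lies in that image. Let $\xi$ be a point of our open subset above it. Then $d\ell_1,\dots,d\ell_m,dh$ are linearly independent at $\xi$.

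Choose an element $j_s$ in each component $A_s$, and put
$$\eta=\dlog\ell_1\wedge\dots\wedge\dlog\ell_m\wedge\dlog h\wedge\dlog x_{j_1}\wedge\dots\wedge\dlog x_{j_c}.$$
The $d\ell_i$ and $dh$ vanish on the $c$ vector fields generating $T_F$, while the $\dlog x_{j_s}$ are dual to those fields. So $Q\eta$ is regular and nonzero at $\xi$, and we can write
$$\omega=\phi\,h^{\delta-m}\,Q\eta$$
with $\phi$ a unit of the local ring $\OO_\xi$.

The function $\phi$ is invariant under $T_F$ and, by comparing weights, under $y\mapsto\lambda y$. The orbit of $\xi$ under these two actions together has dimension $c+1$, since all coordinates of $\xi$ are nonzero. It lies in the scheme $\ell_1=\dots=\ell_m=0$, which is smooth of dimension $n-m=c+1$ at $\xi$. Hence $\phi$ is constant on that scheme near $\xi$. In other words,
$$\phi=\phi(\xi)+\sum_i\ell_i\phi_i\qquad\text{with }\phi_i\in\OO_\xi.$$
It follows that
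$$Q^{q-1}h^{q+m-\delta}\omega=\phi\,(Qh)^q\eta=\phi(\xi)(Qh)^q\eta+\sum_i\ell_i^{\,q}\rho_i,$$
where $\rho_i=\phi_i\,(Q/\ell_i)^{q-1}h^q\,Q\eta$ is regular at $\xi$. By theorem \ref{Cartier}, $\Car_q$ fixes $\eta$, so
$$\Car_q\bigl(Q^{q-1}h^{q+m-\delta}\omega\bigr)=\phi(\xi)^{1/q}\,h\,Q\eta+\sum_i\ell_i\,\Car_q(\rho_i).$$
At $\xi$ the first term is nonzero and the others vanish. \qed

\section{Series-parallel subdivisions}\label{SP}

It remains to prove proposition \ref{Equality}. The arguments of this section apply to any polyhedral subdivision of $\Delta(d,n)$ into matroid polytopes. We call such a subdivision series-parallel if all its facets are.

We use two classical results about matroids $M$ with at least two elements. Crapo's invariant $\beta(M)$ is a positive integer if $M$ is connected and is zero otherwise, and $\beta(M)=\beta(M\setminus i)+\beta(M/i)$ when $i$ is neither a loop nor a coloop \cite{Crapo}. By Brylawski \cite{Bry}, $\beta(M)=1$ if and only if $M$ is series-parallel, and a connected minor of a series-parallel matroid is series-parallel if it has at least two elements.

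The first assertion of proposition \ref{Equality} follows at once from these results and the next lemma, which is the idea behind \cite[Theorem 6.1]{TLS}.

\begin{lemma}
The sum of $\beta(M)$ over the facets $M$ of a subdivision is $N_1=\binom{n-2}{d-1}$.
\end{lemma}

\begin{proof}
If $d=1$ or $d=n-1$, then $\Delta(d,n)$ is a simplex and there is one facet, which is series-parallel. Otherwise, setting the last coordinate equal to $0$ or $1$ gives two codimension one faces $\Delta(d,n-1)$ and $\Delta(d-1,n-1)$ of $\Delta(d,n)$. A facet $M$ meets them in $M\setminus n$ and $M/n$. Each facet of the two induced subdivisions arises from exactly one $M$, and their smaller faces have $\beta=0$. By induction, the sum is $\binom{n-3}{d-1}+\binom{n-3}{d-2}=N_1$.
\end{proof}

The second assertion is the combination of the next two lemmas.

\begin{lemma}
All series-parallel subdivisions of $\Delta(d,n)$ have the same numbers $f_c$.
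\end{lemma}

\begin{proof}
Let $\Poly_M$ be the polytope of a matroid $M$. For a basis $B$, let $\sigma_B(M)$ be the sum of the monomials $\tau^b$ over the lattice points $b$ of the cone spanned by $\Poly_M-e_B$. This is the generating function of a pointed rational cone, so it is a rational function of $\tau_1,\dots,\tau_n$. Following Fink and Speyer \cite{FS}, put
$$H_M=\sum_B\sigma_B(M)\prod_{i\in B}(1-s/\tau_i)\prod_{j\notin B}(1-s\tau_j),$$
where $s$ is a further variable. This function is multiplicative in direct sums, and dualizing $M$ inverts the $\tau_j$. We claim that $H_M=1-s^2$ when $M$ is series-parallel. For $U_{1,2}$, this is the identity
$$\frac{(1-s/\tau_1)(1-s\tau_2)}{1-\tau_2/\tau_1}+\frac{(1-s/\tau_2)(1-s\tau_1)}{1-\tau_1/\tau_2}=1-s^2.$$

By duality, it now suffices to treat a parallel extension. Let $M'$ be obtained from $M$ by adding $i'$ parallel to $i$, and write $\tau,\tau'$ for $\tau_i,\tau_{i'}$. Then
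\begin{equation}\label{Parallel}
\Poly_{M'}=\{b:\ b_i\ge0,\ b_{i'}\ge0,\ \pi(b)\in\Poly_M\},
\end{equation}
where $\pi$ replaces the coordinates $b_i$ and $b_{i'}$ by their sum. A basis $B$ of $M$ avoiding $i$ gives one basis of $M'$. By (\ref{Parallel}), its generating function is obtained from $\sigma_B(M)$ by replacing each $\tau^a$ with $(\tau^{a+1}-\tau'^{\,a+1})/(\tau-\tau')$. A basis containing $i$ gives the two bases $B$ and $B-i+i'$, for which $\tau^a$ is replaced with $\tau^a/(1-\tau'/\tau)$ and $\tau'^{\,a}/(1-\tau/\tau')$ respectively. Adding up, we get
$$H_{M'}=\frac{\tau(1-s\tau')H_M(\tau)-\tau'(1-s\tau)H_M(\tau')}{\tau-\tau'}.$$
If $H_M$ does not involve $\tau$, the right side is $H_M$. This proves the claim.

Now take a series-parallel subdivision. An interior face $F$ of dimension $n-c(F)$ is a direct sum of $c(F)$ connected minors of a facet, each with at least two elements. So $H_F=(1-s^2)^{c(F)}$. We also have the identity of indicator functions
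$$1_{\Delta(d,n)}=\sum_{F\text{ interior}}(-1)^{c(F)-1}\,1_F.$$
Indeed, a small open ball about a point $b\in\Delta(d,n)$ meets the relative interior of $\Delta(d,n)$ in an open cell. That cell is divided into open cells, one for each interior face containing $b$, and we take compactly supported Euler characteristics. Near a vertex $e_B$, the identity gives the same relation among the cones at $e_B$, and so among the $\sigma_B$. Summing over $B$, we find
$$H_{U_{d,n}}=\sum_c(-1)^{c-1}f_c\,(1-s^2)^c,$$
where $U_{d,n}$ is the uniform matroid. The left side depends only on $d$ and $n$, and it determines the $f_c$.
\end{proof}

\begin{lemma}
Some series-parallel subdivision of $\Delta(d,n)$ has $f_c=N_c$ for all $c$.
\end{lemma}

\begin{proof}
We use the subdivision by lattice paths; compare \cite{Fer}. Put $S_i=b_1+\dots+b_i$, and cut $\Delta(d,n)$ by all the hyperplanes on which one of $S_1,\dots,S_{n-1}$ is an integer. At an interior point, the sequence $S_1,\dots,S_{n-1}$ starts in $(0,1)$, ends in $(d-1,d)$, and increases by less than $1$ at each of its $n-2$ steps. From an open unit interval it can \emph{stay} in that interval, \emph{jump} to the next one, or \emph{land} on the integer between them and enter the next interval one step later.

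The interior faces thus correspond to words in these three moves. Every word with the right totals occurs, since the only constraints are that the fractional part rises at a stay and falls at a jump. A face of dimension $n-c$ has $c-1$ landings, hence $d-c$ jumps and $n-d-c$ stays. So $f_c=N_c$.

We check by induction on $n$ that the facets are polytopes of series-parallel matroids. For $n=2$ the only facet is $U_{1,2}$. If the word of a facet begins with a stay, then the facet consists of those $b$ with $b_1,b_2\ge0$ for which $(b_1+b_2,b_3,\dots,b_n)$ lies in the facet given by the rest of the word. By (\ref{Parallel}), this is a parallel extension. The map $b\mapsto(1,\dots,1)-b$ dualizes matroids and exchanges stays with jumps, so a word beginning with a jump gives a series extension.
\end{proof}

This completes the proof of proposition \ref{Equality}, and with it the Main Theorem.

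\section{Further Questions}

Our proof of the inequality uses the linear space $L$ at every step. It does not recover Wang's theorem for nonrealizable subdivisions, nor the nonnegativity of $g_M$. It would be interesting to have a substitute for $V$ which is built from the numbers $P_B$ alone.

Even in the realizable case, one thing is unexplained. The space $V$ makes sense in characteristic zero, but our elements $\theta_F$ exist only after reduction modulo $p$.

\medskip
\noindent\textbf{Question:} Is there an explicit formula, valid in every characteristic, for linearly independent elements of $V$ indexed by the interior faces of dimension $n-c$?

\end{document}
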